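\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title{\Large\bf Local Strategy-proofness, Dictatorship and Winding Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the preference domains on which unanimity and local strategy-proofness force a social choice function (scf) to be dictatorial. Panda, Pramanik and Saxena (2025) showed that such a domain must be \textit{connected with distinct neighbours}, and conjectured the converse. Their conjecture is true with at most four alternatives and false with any larger number. There is exactly one further obstruction: the domain may wind several times around a cycle of top alternatives. We attach to each domain a \textit{winding number}, computable in polynomial time, and prove that it is the largest number of voters who can influence a unanimous and locally strategy-proof scf. Dictatorship is forced if and only if this number is one. No richness or tops-only assumption is needed. On every connected with distinct neighbours domain we also describe all unanimous and locally strategy-proof scfs by an explicit formula. An anonymous one exists if and only if the number of voters divides the winding number.
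\end{abstract}

\newpage

\section{Introduction}

A voting rule is strategy-proof if no voter ever gains by misreporting her preference. When all preferences over three or more alternatives are admissible, strategy-proofness and unanimity leave only dictatorships (Gibbard, 1973; Satterthwaite, 1975). Local strategy-proofness asks for less: it rules out only those profitable misreports that exchange two consecutively ranked alternatives. The two requirements agree on many familiar domains (Carroll, 2012; Sato, 2013). Where they differ, a designer whose voters consider only small misreports may have more rules to choose from. This paper determines when the designer can escape dictatorship, and by how much.

Our starting point is the work of Panda, Pramanik and Saxena (2025), henceforth PPS. They call a domain \textit{connected with distinct neighbours} if its preferences are linked by adjacent swaps and, from any preference, a voter who makes such swaps has at least two choices for her next top alternative. For minimally rich domains, they prove that this condition is necessary for all unanimous and locally strategy-proof social choice functions (scfs) to be dictatorial. They prove sufficiency under the extra hypothesis that all these scfs are tops-only, and they conjecture that the hypothesis can be dropped.

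We settle the conjecture and give the complete characterization. Our results are the following.

\begin{enumerate}
\item The Characterization: We define the \textit{winding number} $\kappa(\D)$ of a domain $\D$. Unanimity and local strategy-proofness imply dictatorship if and only if $\kappa(\D)=1$ (Theorem \ref{thm:dict}). The domain need not be minimally rich, and the condition can be tested in polynomial time (Proposition \ref{prop:fold}).

\item All Admissible scfs: On every connected with distinct neighbours domain, and for every number of voters, we list all unanimous and locally strategy-proof scfs (Theorem \ref{thm:class}).

\item The Distribution of Power: On any domain, the largest number of influential voters among $n$ is $\min\{n,\kappa(\D)\}$. On a connected with distinct neighbours domain, anonymity is attainable exactly when $n$ divides $\kappa(\D)$ (Theorem \ref{thm:power}).

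\item The Range of the Winding Number: With $m$ alternatives, the conjecture of PPS holds if and only if $m\leq 4$. The largest finite winding number is within a polynomial factor of $m!$ (Theorem \ref{thm:range}).
\end{enumerate}

Informally, suppose that the top alternative goes around a cycle as a preference is changed one swap at a time, but that it must complete several laps before the preference can return to where it began. The lower ranks of a report then record which lap the voter is on. An scf can use this record to choose whose top to select, and it can pass control from one voter to another when their tops agree. No small misreport profits from such a handover. The main work of the paper is to prove that, on connected with distinct neighbours domains, nothing else is possible.

Apart from PPS, the closest paper is Hong and Kim (2023). They characterize dictatorship within the class of sparsely connected domains without restoration, and they also treat local ordinal Bayesian incentive compatibility. Our results need no restriction on restoration and extend to the Bayesian notion as well. The proofs use covering trees and free groups, in a way related to Wrochna (2017). Section \ref{sec:disc} describes these connections.

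Section \ref{sec:frame} sets out the model. Section \ref{sec:results} gives a counterexample and the characterization. Section \ref{sec:beyond} describes the non-dictatorial scfs. Section \ref{sec:disc} discusses related work, and Section \ref{sec:concl} concludes. Proofs are collected in the Appendix.

\section{The Framework}\label{sec:frame}

There is a finite set $A$ of $m\geq 3$ alternatives and a set $N=\{1,\ldots,n\}$ of $n\geq 2$ voters. A \textit{preference} $Q$ is a strict linear order on $A$. We write $r_k(Q)$ for its $k$th best alternative and call $r_1(Q)$ its \textit{top}. Two preferences are \textit{adjacent}, written $Q\sim Q'$, if they differ by the exchange of two consecutively ranked alternatives. These two alternatives form the \textit{swapped pair}.

A \textit{domain} $\D$ is a set of preferences, common to all voters. We assume only that at least two alternatives occur as tops in $\D$, since otherwise unanimity leaves a single, constant, scf. The domain is \textit{minimally rich} if every alternative occurs as a top. An \textit{scf} is a map $f:\D^n\to A$.

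\begin{defn}
An scf $f$ is
\begin{enumerate}
\item \textit{unanimous} if $f(P)=a$ whenever every $P_i$ has top $a$;
\item \textit{locally strategy-proof} if there are no $i\in N$, $P\in\D^n$ and $P_i'\in\D$ with $P_i'\sim P_i$ and $f(P_i',P_{-i})\;P_i\;f(P)$;
\item \textit{dictatorial} if for some $i\in N$ we have $f(P)=r_1(P_i)$ at every $P$;
\item \textit{anonymous} if it is invariant under permutations of the voters.
\end{enumerate}
Voter $i$ is \textit{influential} if $f(P_i',P_{-i})\neq f(P)$ for some $P\in\D^n$ and $P_i'\in\D$.
\end{defn}

A unanimous scf is dictatorial if and only if it has exactly one influential voter. We also use the following local form of a condition of Gibbard (1977).

\begin{defn}
An scf $f$ is \textit{localized} if, whenever $P_i\sim P_i'$, the outcomes $f(P)$ and $f(P_i',P_{-i})$ are equal or form the swapped pair.
\end{defn}

Every locally strategy-proof scf is localized. Indeed, if the two outcomes differ, then $P_i$ and $P_i'$ must rank them in opposite ways.

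We regard $\D$ as a graph whose edges are the adjacent pairs. A \textit{cell} is a connected component of the subgraph formed by the preferences with a given top; PPS call it a top-connected closure. A \textit{neighbour} of a cell is a preference of $\D$ that lies outside the cell and is adjacent to one of its members. Its top necessarily differs from that of the cell.

\begin{defn}[PPS]
A domain is \textit{connected with distinct neighbours} (CDN) if it is a connected graph and every cell has two neighbours with different tops.
\end{defn}

\section{Results}\label{sec:results}

\subsection{A Counterexample}

We begin with a minimally rich CDN domain on which dictatorship can be avoided.

\begin{example}\label{ex:five}
Let $A=\{0,1,2,3,4\}$ and write preferences from best to worst. Table \ref{tab:five} lists two sets $X_0$ and $Y_0$ of four preferences each. Obtain $X_a$ and $Y_a$ by adding $a$ modulo $5$ to every entry. Let $\D$ be the union of these ten sets.

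\begin{table}[h!]
\centering\small
\begin{tabular}{l|cccc|cccc}
 & \multicolumn{4}{c|}{$X_0$} & \multicolumn{4}{c}{$Y_0$}\\
\hline
Preference & 04132 & 01432 & 01342 & 01324 & 04213 & 02413 & 02143 & 01243\\
\hline
First two exchanged & 40132 & 10432 & 10342 & 10324 & 40213 & 20413 & 20143 & 10243\\
Shifted to top 0 & 01243 & 04321 & 04231 & 04213 & 01324 & 03241 & 03421 & 04132\\
Second row lies in & $Y_4$ & -- & -- & $Y_1$ & $X_4$ & -- & -- & $X_1$
\end{tabular}
\caption{A domain that winds twice. A dash marks a preference outside $\D$.}
\label{tab:five}
\end{table}

Each of $X_0$ and $Y_0$ is a path in the order listed. Alternative $3$ is above $2$ throughout $X_0$, while in $Y_0$ it is at least two ranks below $2$. Hence no member of $X_0$ is adjacent to a member of $Y_0$, and the ten sets are the cells. The table accounts for all swaps that change the top. It shows that the cells form the cycle
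\[
(C_0,C_1,\ldots,C_9)=(X_0,Y_1,X_2,Y_3,X_4,Y_0,X_1,Y_2,X_3,Y_4),
\]
where $C_j$ has top $j$ modulo $5$. So $\D$ is minimally rich and CDN.

Let $n=2$. For $P_1\in C_j$ and $P_2\in C_k$, put
\[
f(P_1,P_2)=
\begin{cases}
r_1(P_1) & \text{if } j-k\equiv 0,1,2,3,4\text{ or }5 \pmod{10},\\
r_1(P_2) & \text{if } j-k\equiv 5,6,7,8,9\text{ or }0 \pmod{10}.
\end{cases}
\]
Where the two cases overlap, the tops agree. An adjacent misreport changes $j-k$ by at most one, so the profiles before and after it fall under a common case. On these two profiles $f$ coincides with a single dictatorship, and the misreport is not profitable. Thus $f$ is unanimous and locally strategy-proof. It is also anonymous, and hence not dictatorial. \hfill$\blacksquare$
\end{example}

\subsection{A Necessary and Sufficient Condition}

The next definition isolates the feature used in Example \ref{ex:five}. We write $\Z_M$ for the integers modulo $M$.

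\begin{defn}
Let $K$ and $L$ be positive integers. A \textit{$K$-fold winding} of $\D$ with period $L$ consists of a sequence $(w_j)_{j\in\Z}$ of alternatives and a \textit{height} map $h:\D\to\Z_{KL}$ such that
\begin{enumerate}
\item[(W1)] for every $j$, $w_{j+L}=w_j$ and the alternatives $w_{j-1},w_j,w_{j+1}$ are distinct;
\item[(W2)] $r_1(Q)=w_{h(Q)}$ for every $Q\in\D$;
\item[(W3)] $h(Q')-h(Q)\in\{-1,0,1\}$ whenever $Q,Q'\in\D$ are adjacent.
\end{enumerate}
\end{defn}

Condition (W1) forces $L\geq 3$. Adjacent preferences have the same top exactly when they have the same height, so $h$ is constant on cells. If $\D$ is CDN, a cell of height $j$ therefore has neighbours at both heights $j-1$ and $j+1$. In particular $h$ is onto and $KL\leq|\D|$.

\begin{defn}
The \textit{winding number} $\kappa(\D)$ of a CDN domain is the largest $K$ for which $\D$ has a $K$-fold winding, and is $1$ if $\D$ has no winding. If $\D$ is not CDN, we set $\kappa(\D)=\infty$.
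\end{defn}

\begin{theorem}\label{thm:dict}
Let $\D$ be a domain and $n\geq 2$. Every unanimous and locally strategy-proof scf $f:\D^n\to A$ is dictatorial if and only if $\kappa(\D)=1$, that is, if and only if $\D$ is connected with distinct neighbours and has no $K$-fold winding with $K\geq 2$.
\end{theorem}

The proof is in the Appendix. The idea is to record the history of the outcome, as voters make adjacent swaps, by a point moving on a tree. A voter who travels around a loop in $\D$ shifts this point by an element of a free group, and the shifts caused by different voters commute. If only one voter causes non-trivial shifts, a pursuit argument shows that she is a dictator. If two voters do, all shifts run along one line of the tree, and this line yields a winding. In that case we compute $f$ exactly, and find that it is dictatorial unless the domain winds at least twice.

The condition is easy to test. Form the graph whose vertices are the cells, labelled by their tops, with an edge between two cells that contain adjacent preferences. Whenever a vertex has two neighbours with the same label, merge those two neighbours and identify any parallel edges. Continue, in any order, until no merger is possible. Call the result a \textit{folded graph} of $\D$. This is the folding procedure of Stallings (1983).

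\begin{prop}\label{prop:fold}
A CDN domain has a $K$-fold winding if and only if its folded graph is a cycle whose sequence of labels consists of $K$ copies of one block. Hence $\kappa(\D)$ can be computed in time polynomial in $|\D|$ and $m$.
\end{prop}

The domain in Example \ref{ex:five} thus has winding number $2$. In a $K$-fold winding of a CDN domain, the neighbours of a cell have only two tops, and every top belongs to at least $K$ cells. This gives two quick sufficient conditions.

\begin{remark}\label{rem:quick}
A CDN domain has $\kappa(\D)=1$ if some cell has neighbours with three different tops, or if some alternative is the top of exactly one cell.
\end{remark}

\section{Beyond Dictatorship}\label{sec:beyond}

\subsection{All Unanimous and Locally Strategy-proof scfs}

Let $e_i$ be the $i$th unit vector of $\Z^n$ and let $\one=(1,\ldots,1)$. Inequalities and rounding of vectors are taken coordinatewise.

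\begin{defn}
A \textit{$K$-aggregator} is a nondecreasing function $G:\Z^n\to\Z$ with $G(0)=0$ for which there are integers $k_1,\ldots,k_n$, its \textit{weights}, such that
\[
G(q+\one)=G(q)+1\quad\text{and}\quad G(q+Ke_i)=G(q)+k_i\qquad\text{for all } q\in\Z^n,\ i\in N.
\]
\end{defn}

The weights are non-negative and sum to $G(K\one)=K$. Conversely, any non-negative integers with sum $K$ are the weights of the $K$-aggregator
\begin{equation}\label{eq:mean}
G(q)=\left\lfloor \frac{k_1q_1+\cdots+k_nq_n}{K}\right\rfloor .
\end{equation}
Given a $K$-fold winding $(w,h)$ with period $L$ and a $K$-aggregator $G$, define
\begin{equation}\label{eq:rule}
F_G(x)=\max\left\{y\in\Z:\ G\left(\left\lfloor \frac{x-y\one}{L}\right\rfloor\right)\geq 0\right\},
\qquad f_G(P)=w_{F_G(x)},
\end{equation}
where, in the second formula, $x_i$ is any integer representing $h(P_i)$. The Appendix shows that the choice of representatives does not matter. In words, count the complete laps by which each voter is ahead of position $y$, aggregate these counts by $G$, and select the last position at which the aggregate is non-negative. The formula is a periodic analogue of the generalized medians of Moulin (1980). The choice $G(q)=q_i$ gives the dictatorship of voter $i$.

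\begin{theorem}\label{thm:class}
Let $\D$ be connected with distinct neighbours.
\begin{enumerate}
\item[(a)] If $\D$ has no winding, then every unanimous and localized scf is dictatorial.
\item[(b)] Otherwise, fix a $K$-fold winding with $K=\kappa(\D)$. For every $K$-aggregator $G$, the scf $f_G$ is unanimous and locally strategy-proof, and it always selects the top of some voter. Conversely, every unanimous and localized scf equals $f_G$ for exactly one $K$-aggregator $G$.
\end{enumerate}
\end{theorem}

In particular, on a CDN domain a unanimous scf is localized if and only if it is locally strategy-proof, and every such scf is Pareto efficient.

\begin{remark}
For two voters, the $K$-aggregators are the functions $G(q)=q_2+g(q_1-q_2)$ such that $g(0)=0$ and the increments $g(d+1)-g(d)$ form a $K$-periodic sequence of zeros and ones. A CDN domain therefore admits exactly $2^{\kappa(\D)}$ unanimous and locally strategy-proof two-voter scfs.
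\end{remark}

\subsection{How Many Voters Can Matter?}

The next theorem contains Theorem \ref{thm:dict} as a special case.

\begin{theorem}\label{thm:power}
Let $\D$ be a domain and $n\geq 2$.
\begin{enumerate}
\item[(a)] The largest number of influential voters in a unanimous and locally strategy-proof scf $f:\D^n\to A$ is $\min\{n,\kappa(\D)\}$.
\item[(b)] If $\D$ is connected with distinct neighbours, then an anonymous, unanimous and locally strategy-proof scf $f:\D^n\to A$ exists if and only if $n$ divides $\kappa(\D)$.
\end{enumerate}
\end{theorem}

Part (a) gives the condition of PPS an exact meaning. A domain is CDN if and only if the number of influential voters is bounded independently of the size of the electorate. The bound can be very large.

\begin{theorem}\label{thm:range}
Let $m$ be the number of alternatives.
\begin{enumerate}
\item[(a)] Every CDN domain satisfies $\kappa(\D)\leq\lceil (m-2)!/2\rceil$. In particular, $\kappa(\D)=1$ if $m\leq 4$.
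\item[(b)] For every $m\geq 5$, some minimally rich CDN domain has $\kappa(\D)=2$.
\item[(c)] For every $m\geq 5$ and every integer $K$ with $1\leq K\leq (m-5)!/(11m)$, some minimally rich CDN domain has $\kappa(\D)=K$.
\end{enumerate}
\end{theorem}

For example, take twenty alternatives and any $n$ up to five billion. Some minimally rich CDN domain then admits an anonymous, unanimous and locally strategy-proof scf for $n$ voters.

\section{Discussion}\label{sec:disc}

\subsection{Existing Dictatorship Results}

PPS call a domain \textit{L-tops-only} if every unanimous and locally strategy-proof scf on it depends only on the voters' tops. Their Theorems 1 and 2 show that, on a minimally rich domain, dictatorship is forced exactly when the domain is both CDN and L-tops-only. The second condition refers to all scfs, and they leave open which CDN domains satisfy it. Theorem \ref{thm:dict} supplies the answer: those with winding number one. Their Example 6, for which they give a separate argument, is covered by Remark \ref{rem:quick}. The necessity of CDN is their result, and our scfs for domains that are not CDN are variants of theirs.

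Theorem 3 of PPS states that unanimity and full strategy-proofness imply dictatorship on every minimally rich CDN domain. Such domains are thus dictatorial in the sense of Aswal, Chatterji and Sen (2003). Each non-dictatorial $f_G$ on such a domain can therefore be manipulated, although never by a single swap.

Several other results assume that preferences can be joined by paths that do not reverse a pair of alternatives twice. Assumptions of this kind underlie the local-global equivalence theorem of Kumar et al.\ (2021), the dictatorship theorem of Hong and Kim (2023), and the recent extension of Gibbard's theorems to isometric domains by Farace (2026). We allow such reversals without limit.

\subsection{Local Ordinal Bayesian Incentive Compatibility}

Give each voter $i$ a belief $\mu_i$ on $\D^{n-1}$ that does not depend on her own preference. Call it \textit{generic} if distinct subsets of $\D^{n-1}$ have distinct probabilities. An scf is \textit{locally ordinally Bayesian incentive compatible} (LOBIC) if the following holds for all $i$, all adjacent $P_i,P_i'\in\D$ and all $l$: the probability that the outcome is among the best $l$ alternatives of $P_i$ is at least as high when $i$ reports $P_i$ as when she reports $P_i'$.

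\begin{remark}
For any generic beliefs, Theorems \ref{thm:dict} and \ref{thm:power} remain true with LOBIC in place of local strategy-proofness, and on a CDN domain the two notions coincide for unanimous scfs.
\end{remark}

The argument is the genericity argument of Majumdar and Sen (2004) and Mishra (2016). Suppose that $P_i$ and $P_i'$ differ at ranks $k$ and $k+1$. For $l\neq k$ they have the same set of $l$ best alternatives, so under LOBIC both reports reach this set with the same probability. By genericity they reach it at the same profiles $P_{-i}$. Hence the scf is localized, and Theorem \ref{thm:class} applies if the domain is CDN. Conversely, local strategy-proofness implies LOBIC, so all our constructions carry over.

\subsection{Topological Methods}

Topological obstructions to anonymous aggregation go back to Eckmann (1954) and Chichilnisky and Heal (1983). The divisibility condition in Theorem \ref{thm:power} is a discrete relative of their arguments. Baryshnikov and Root (2023) give a homological proof of the Gibbard-Satterthwaite theorem on the unrestricted domain. The use of commuting elements of a free group to show that a map on a product of graphs is either trivial on loops in one factor or winds around one cycle appears in Wrochna (2017), in work on graph colouring. Lemma \ref{lem:line} adapts that idea. What remains is to pass from information about loops to the outcome at each profile, and this is the role of Lemmas \ref{lem:barrier} and \ref{lem:chase} and Claim \ref{cl:sweep}. The device of letting one walk follow the rises and falls of another, used in Claim \ref{cl:height}, is familiar from digraphs without sources or sinks (Barto, Kozik and Niven, 2009).

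\section{Conclusion}\label{sec:concl}

One number determines how many voters can influence a unanimous and locally strategy-proof scf. It is finite exactly on the domains identified by PPS, and it equals one exactly when dictatorship is unavoidable. Whenever it is finite, all the admissible scfs are known explicitly. We have not determined the largest finite winding number for a given $m$; the bounds in Theorem \ref{thm:range} differ by a factor of order $m^4$. Our proofs also rely on deterministic outcomes and on adjacency, so they do not cover random scfs or other notions of localness.

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Alon, N. and J. H. Spencer (2016): \textit{The Probabilistic Method}, 4th ed., Wiley.

Aswal, N., S. Chatterji and A. Sen (2003): ``Dictatorial domains,'' \textit{Economic Theory}, 22, 45--62.

Barto, L., M. Kozik and T. Niven (2009): ``The CSP dichotomy holds for digraphs with no sources and no sinks,'' \textit{SIAM Journal on Computing}, 38, 1782--1802.

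Baryshnikov, Y. and J. Root (2023): ``A topological proof of the Gibbard-Satterthwaite theorem,'' arXiv:2309.03123.

Carroll, G. (2012): ``When are local incentive constraints sufficient?'' \textit{Econometrica}, 80, 661--686.

Chichilnisky, G. and G. Heal (1983): ``Necessary and sufficient conditions for a resolution of the social choice paradox,'' \textit{Journal of Economic Theory}, 31, 68--87.

Eckmann, B. (1954): ``R\"aume mit Mittelbildungen,'' \textit{Commentarii Mathematici Helvetici}, 28, 329--340.

Farace, G. (2026): ``Rows and columns: Gibbard's theorems on restricted domains,'' arXiv:2612.31716.

Gibbard, A. (1973): ``Manipulation of voting schemes: A general result,'' \textit{Econometrica}, 41, 587--601.

Gibbard, A. (1977): ``Manipulation of schemes that mix voting with chance,'' \textit{Econometrica}, 45, 665--681.

Hong, M. and S. Kim (2023): ``Unanimity and local incentive compatibility in sparsely connected domains,'' \textit{Social Choice and Welfare}, 61, 385--411.

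Kumar, U., S. Roy, A. Sen, S. Yadav and H. Zeng (2021): ``Local global equivalence for unanimous social choice functions,'' \textit{Games and Economic Behavior}, 130, 299--308.

Lyndon, R. C. and P. E. Schupp (1977): \textit{Combinatorial Group Theory}, Springer.

Majumdar, D. and A. Sen (2004): ``Ordinally Bayesian incentive compatible voting rules,'' \textit{Econometrica}, 72, 523--540.

Mishra, D. (2016): ``Ordinal Bayesian incentive compatibility in restricted domains,'' \textit{Journal of Economic Theory}, 163, 925--954.

Moulin, H. (1980): ``On strategy-proofness and single peakedness,'' \textit{Public Choice}, 35, 437--455.

Panda, A., A. Pramanik and R. Saxena (2025): ``Local strategy-proofness and dictatorship,'' arXiv:2507.00913.

Sato, S. (2013): ``A sufficient condition for the equivalence of strategy-proofness and nonmanipulability by preferences adjacent to the sincere one,'' \textit{Journal of Economic Theory}, 148, 259--278.

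Satterthwaite, M. A. (1975): ``Strategy-proofness and Arrow's conditions,'' \textit{Journal of Economic Theory}, 10, 187--217.

Serre, J.-P. (1980): \textit{Trees}, Springer.

Stallings, J. R. (1983): ``Topology of finite graphs,'' \textit{Inventiones Mathematicae}, 71, 551--565.

Wrochna, M. (2017): ``Square-free graphs are multiplicative,'' \textit{Journal of Combinatorial Theory, Series B}, 122, 479--507.

\endgroup

\newpage
\appendix
\section*{Appendix}

\subsection*{1. The Proof of Theorem \ref{thm:class}}

\subsubsection*{1.1 Foundational Lemmas}

In this subsection $\D$ is CDN and $f$ is unanimous and localized.

Let $T$ be the universal cover of the complete graph on $A$. This is a tree with a labelling $\lambda:T\to A$ in which the neighbours of each vertex $v$ carry every label other than $\lambda(v)$ exactly once. A \textit{line} is a two-way infinite path in $T$. Let $\Phi$ be the group of label-preserving automorphisms of $T$. We use three standard facts (Serre, 1980, Chapter I; Lyndon and Schupp, 1977, Chapter I).
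\begin{enumerate}
\item[(T1)] $\Phi$ is a free group. For any two vertices with the same label, exactly one element of $\Phi$ sends the first to the second.
\item[(T2)] Every non-identity element of $\Phi$ preserves a line and translates it by a positive distance.
\item[(T3)] In a free group, the centralizer of a non-identity element is infinite cyclic.
\end{enumerate}
A \textit{lift} of an $A$-valued map on the vertices of a graph is a map into $T$ that has the prescribed labels and sends neighbours to equal or neighbouring vertices. On a connected graph, two lifts that agree at one vertex agree everywhere.

Let $\pi:U\to\D$ be the universal cover of the graph $\D$, and let $\Gamma$ be its group of deck transformations. Thus $U$ is a tree, every walk in $\D$ starting at $\pi(u)$ is the image of a unique walk in $U$ starting at $u$, and the orbits of $\Gamma$ are the sets $\pi^{-1}(Q)$. We call the vertices of $U$ \textit{states}. The top of a state $u$ is the top of $\pi(u)$. For $p\in U^n$, the outcome at $p$ is $f(\pi(p_1),\ldots,\pi(p_n))$. A \textit{move} replaces the state of one voter by a neighbouring state, and the moves make $U^n$ a connected graph.

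A \textit{passage from $a$ to $b$}, where $a\neq b$, is a finite walk in $U$ whose last state has top $b$ and whose other states all have top $a$. Since $\D$ is CDN,
\begin{equation}\label{eq:two}
\text{from every state there are passages to two different tops.}
\end{equation}

\begin{lemma}\label{lem:lift}
The outcome map has a lift $\varphi:U^n\to T$. After any sequence of moves that all swap the same pair, $\varphi$ is at its initial vertex or at a neighbour of it.
\end{lemma}

\begin{proof}
Follow a walk in $U^n$ by a walk in $T$, starting at a vertex labelled by the initial outcome. Stay put when the outcome is unchanged, and otherwise step to the neighbour labelled by the new outcome. To define $\varphi$, it suffices to show that a closed walk in $U^n$ is followed by a closed walk in $T$.

This is clear for a move followed by its reverse. Next, suppose that voter $i$ moves, another voter $j$ moves, $i$ moves back, and $j$ moves back. Since $f$ is localized, the outcomes trace a closed walk in the complete graph on $A$ that uses at most two distinct edges, namely the two swapped pairs. Two edges contain no cycle. This walk therefore reduces to a point by cancelling steps that are immediately reversed, and so the walk in $T$ is closed. It follows that consecutive moves of different voters can be interchanged without altering the endpoint in $T$. By such interchanges, any closed walk in $U^n$ can be sorted voter by voter. Each voter's part is then a closed walk in the tree $U$, and it cancels completely.

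For the second assertion, a move that swaps $\{a,b\}$ can carry $\varphi$ only along an edge with labels $a$ and $b$. Each vertex of $T$ lies on at most one such edge.
\end{proof}

Put $\tau(u)=\varphi(u,\ldots,u)$. By unanimity, the label of $\tau(u)$ is the top of $u$. If $u$ and $u'$ are neighbours, all voters can move from $u$ to $u'$ by swapping the same pair. By Lemma \ref{lem:lift}, $\tau$ is therefore a lift of the map that sends a state to its top.

For $\gamma\in\Gamma^n$, the map $p\mapsto\varphi(\gamma p)$ is another lift of the outcome map. By (T1) there is a unique $\rho(\gamma)\in\Phi$ with
\[
\varphi(\gamma p)=\rho(\gamma)\varphi(p)\qquad\text{for all }p\in U^n.
\]
Uniqueness makes $\rho:\Gamma^n\to\Phi$ a homomorphism. Let $\Phi_i$ be the image of the $i$th factor. For $i\neq j$, every element of $\Phi_i$ commutes with every element of $\Phi_j$.

For neighbouring vertices $v,v'$ of $T$, let $B(v,v')$ consist of $v$ together with the component of $T\setminus\{v\}$ that contains $v'$.

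\begin{lemma}\label{lem:barrier}
Suppose that one voter makes a passage from $\lambda(v)$ to $\lambda(v')$ while the others stay put. If $\varphi$ is outside $B(v,v')$ at the start, then it is outside $B(v,v')$ at the end.
\end{lemma}

\begin{proof}
To enter $B(v,v')$, the point $\varphi$ must step to $v$ from a neighbour $z\neq v'$. This requires a move that swaps $\lambda(v)$ with $\lambda(z)$. But $\lambda(v)$ stays on top until the last move of the passage, and that move swaps it with $\lambda(v')\neq\lambda(z)$.
\end{proof}

\begin{lemma}\label{lem:chase}
If $\Phi_j$ is trivial for all $j\neq i$, then voter $i$ is a dictator.
\end{lemma}

\begin{proof}
By assumption, $\varphi(p)$ depends on $p_j$ only through $\pi(p_j)$ for $j\neq i$. We show that $\varphi(p)=\tau(p_i)$ for all $p$. Suppose that $\varphi(p)\neq v_0$, where $v_0=\tau(p_i)$.

By (\ref{eq:two}), we can choose an infinite sequence of successive passages for voter $i$, starting at $p_i$, along which $\tau$ visits vertices $v_0,v_1,v_2,\ldots$ with two properties. First, $v_1$ is not on the path from $v_0$ to $\varphi(p)$. Second, $v_{k+1}\neq v_{k-1}$ for all $k\geq 1$. Put $B_k=B(v_k,v_{k+1})$. Then $\varphi(p)\notin B_0$, and $B_k$ contains $B_{k+1}$ together with every neighbour of a vertex in $B_{k+1}$. As $\D$ is finite, some $Q\in\D$ is the preference of voter $i$ at the end of infinitely many of these passages.

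Now proceed in rounds $k=0,1,2,\ldots$. In round $k$, voter $i$ makes her passage from $\lambda(v_k)$ to $\lambda(v_{k+1})$. Then, unless all other voters already have preference $Q$, one of those who do not makes one move along a shortest path in $\D$ to $Q$. If $\varphi\notin B_k$ at the start of round $k$, the same holds after the passage, by Lemma \ref{lem:barrier}. One further move cannot bring $\varphi$ into $B_{k+1}$. Hence $\varphi\notin B_k$ at the start of every round $k$.

After finitely many rounds, all voters other than $i$ have preference $Q$. At the start of some later round $k$, voter $i$ is in a state $u$ with $\pi(u)=Q$. At that moment $\varphi=\varphi(u,\ldots,u)=\tau(u)=v_k\in B_k$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:line}
Suppose that $f$ is not dictatorial. Then there is a line $\Lambda$ such that
\begin{enumerate}
\item[(i)] every $\rho(\gamma)$ preserves $\Lambda$ and acts on it by a translation;
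\item[(ii)] $\varphi(U^n)$ lies within a bounded distance of $\Lambda$;
\item[(iii)] $\tau(U)\subseteq\Lambda$.
\end{enumerate}
Moreover, $\D$ has a winding.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:chase}, at least two of the groups $\Phi_i$ are non-trivial, say $\Phi_1$ and $\Phi_2$. Pick non-identity elements $g_1\in\Phi_1$ and $g_2\in\Phi_2$. The centralizer of $g_2$ contains $\Phi_1$, so $\Phi_1$ is abelian by (T3). Hence the centralizer of $g_1$ contains every $\Phi_i$, including $\Phi_1$. By (T3) it is generated by a single element $\sigma$. By (T2), $\sigma$ translates a line $\Lambda$ by some distance $L>0$. This proves (i).

The group $\Gamma^n$ has finitely many orbits on $U^n$. By (i), the distance from $\varphi(p)$ to $\Lambda$ is constant on each orbit. This proves (ii).

If $\tau(u)\notin\Lambda$, then exactly one neighbour of $\tau(u)$ is closer to $\Lambda$, and all the others are farther away. By (\ref{eq:two}), some passage from $u$ increases the distance from $\tau$ to $\Lambda$. Repeating this contradicts (ii), which proves (iii).

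Finally, number the vertices of $\Lambda$ consecutively by the integers and put $w_j=\lambda(j)$. This sequence satisfies (W1) with period $L$. For $\gamma\in\Gamma$ we have $\tau(\gamma u)=\rho(\gamma,\ldots,\gamma)\tau(u)\equiv\tau(u)\pmod L$. So $h(\pi(u))=\tau(u)\bmod L$ is well defined, and $(w,h)$ is a $1$-fold winding.
\end{proof}

Lemma \ref{lem:line} proves Theorem \ref{thm:class}(a). For the rest of the proof, fix a $K$-fold winding $(w,h)$ with period $L$ and $K=\kappa(\D)$.

\subsubsection*{1.2 The Properties of $f_G$}

Let $G$ be a $K$-aggregator and write $F=F_G$. The function $y\mapsto G(\lfloor(x-y\one)/L\rfloor)$ is nonincreasing, and it falls by one when $y$ rises by $L$. So the maximum in (\ref{eq:rule}) exists. Substitution in the definition shows that $F$ is nondecreasing and that
\begin{equation}\label{eq:F}
F(x+\one)=F(x)+1,\qquad F(x+KLe_i)=F(x)+k_iL,\qquad F(Lq)=LG(q).
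\end{equation}
By the second identity, $f_G$ is well defined. By the first and monotonicity, $F(x+e_i)-F(x)\in\{0,1\}$.

Let $y=F(x)$. The vectors $\lfloor(x-y\one)/L\rfloor$ and $\lfloor(x-(y+1)\one)/L\rfloor$ differ, since $G$ is non-negative at the first and negative at the second. Hence $x_i\equiv y\pmod L$ for some $i$. Thus $f_G$ selects the top of some voter, and in particular it is unanimous.

Next suppose that $F(x+e_i)=y+1$. Then $\lfloor(x+e_i-(y+1)\one)/L\rfloor$ and $\lfloor(x-(y+1)\one)/L\rfloor$ differ, so $x_i\equiv y\pmod L$. The outcomes at $x$ and $x+e_i$ are therefore $w_{x_i}$ and $w_{x_i+1}$. In other words, whenever an adjacent change of report alters the outcome, the voter concerned obtains her reported top under both reports. Hence $f_G$ is locally strategy-proof.

Finally, since $h$ is onto, $f_G$ determines $w_{F(x)}$ for every $x\in\Z^n$. The increment $F(x+e_i)-F(x)$ is $0$ if $w_{F(x+e_i)}=w_{F(x)}$, and is $1$ otherwise. As $F(0)=0$, the scf $f_G$ determines $F$, and by (\ref{eq:F}) it determines $G$.

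\subsubsection*{1.3 Every Unanimous and Localized scf Is Some $f_G$}

Let $f$ be unanimous and localized. Dictatorships have the required form, so we assume that $f$ is not dictatorial and take $\Lambda$ from Lemma \ref{lem:line}.

Since $U$ is a tree, there is a map $H:U\to\Z$ with $H(u)\equiv h(\pi(u))\pmod{KL}$ that changes by at most one along each edge. We call $H(u)$ the height of $u$, and write $H(p)=(H(p_1),\ldots,H(p_n))$. From every state there is a passage that raises the height by one and a passage that lowers it by one. In particular $H$ is onto.

The maximality of $K$ has two consequences. First, $L$ is the least period of $w$. If the least period were $L/d$ with $d\geq 2$, then $(w,h)$ would be a $dK$-fold winding. Second,
\begin{equation}\label{eq:gamma}
\text{some }\gamma_0\in\Gamma\text{ satisfies }H(\gamma_0u)=H(u)+KL\text{ for all }u\in U.
\end{equation}
To see this, let $\gamma\in\Gamma$. The difference $H(\gamma u)-H(u)$ is a multiple of $KL\geq 3$ and changes by at most two along an edge, so it does not depend on $u$. These constants form a subgroup of $KL\Z$. If that subgroup were proper, it would lie in $dKL\Z$ for some $d\geq 2$. Then $H$ modulo $dKL$ would define a $dK$-fold winding of $\D$, which is impossible.

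Fix a state $u_0$, and let $\iota:\Z\to T$ be the walk with labels $w_j$ and with $\iota(H(u_0))=\tau(u_0)$. By (W1) it never backtracks, so it is a line. The maps $\iota\circ H$ and $\tau$ are lifts of the same map and agree at $u_0$, so they are equal. Thus $\iota(\Z)=\tau(U)\subseteq\Lambda$, and the two lines coincide. We use $\iota$ to identify $\Lambda$ with $\Z$. Then
\[
\lambda(j)=w_j\quad\text{and}\quad\tau=H.
\]

Call $p\in U^n$ \textit{aligned} if all heights $H(p_i)$ are congruent modulo $L$. At an aligned profile all voters have the same top. A \textit{joint step} from an aligned profile is either a single move that preserves height, or a sequence of $n$ moves, one by each voter, that all raise or all lower the height. A joint step leads to an aligned profile. By unanimity, a joint step of the first kind leaves $\varphi$ unchanged. In one of the second kind all voters swap the same pair, so by Lemma \ref{lem:lift} and unanimity, $\varphi$ goes to the neighbour labelled by the new common top.

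\begin{claim}\label{cl:aligned}
If $p$ is aligned, then $\varphi(p)\in\Lambda$ and $\varphi(p)\equiv H(p_1)\pmod L$. Joint steps preserve $\varphi(p)-H(p_1)$.
\end{claim}

\begin{proof}
Let $j=H(p_1)$. By joint steps from $p$ we can raise all heights indefinitely, and we can also lower them indefinitely. The values of $\varphi$ so obtained form a walk $(z_k)_{k\in\Z}$ with $z_0=\varphi(p)$ and $\lambda(z_k)=w_{j+k}$. By (W1) this walk is a line. In a tree, a line that contains a vertex outside $\Lambda$ has unbounded distance from $\Lambda$. So by Lemma \ref{lem:line}(ii) the walk runs along $\Lambda$, and either $z_k=z_0-k$ for all $k$ or $z_k=z_0+k$ for all $k$.

In the first case $w_{z_0-k}=w_{j+k}$ for all $k$. Choosing $k$ with $z_0-j-2k\in\{1,2\}$ contradicts (W1). In the second case $w_{z_0+k}=w_{j+k}$ for all $k$, so $z_0-j$ is a multiple of the least period $L$. The neighbours of $z_0$ labelled $w_{j+1}$ and $w_{j-1}$ are then $z_0+1$ and $z_0-1$, which gives the last assertion.
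\end{proof}

\begin{claim}\label{cl:height}
On aligned profiles, $\varphi(p)$ depends only on $H(p)$.
\end{claim}

\begin{proof}
It suffices to replace the state $p_i$ of one voter by a state $p_i'$ of the same height. Choose a walk in $U$ from $p_i$ to $p_i'$. For each $j\neq i$, choose a two-way infinite walk through $p_j$ along which the height is nondecreasing and takes every integer value. Such a walk is obtained by joining a sequence of upward passages from $p_j$ to the reverse of a sequence of downward passages from $p_j$.

Let voter $i$ follow her walk. Whenever she is about to change height, each other voter moves along her own walk, at constant height, to the edge that changes height in the same direction. Then all voters cross their edges. When voter $i$ reaches $p_i'$, each $j\neq i$ is back at her initial height, and she returns along her walk to $p_j$ without changing height. We have passed from $p$ to $(p_i',p_{-i})$ by joint steps, so Claim \ref{cl:aligned} shows that $\varphi$ has the same value at both.
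\end{proof}

By these two claims we can define $G:\Z^n\to\Z$ by $G(q)=\varphi(p)/L$, where $p$ is any profile with $H(p)=Lq$. Joint steps then give
\begin{equation}\label{eq:aligned}
\varphi(p)=LG(q)+s\qquad\text{whenever }H(p)=Lq+s\one,\ s\in\Z.
\end{equation}
Taking $s=L$ shows that $G(q+\one)=G(q)+1$. Since $\tau=H$, we have $G(0)=0$. Applying $\gamma_0$ from (\ref{eq:gamma}) to voter $i$ alone replaces $q$ by $q+Ke_i$ and, by Lemma \ref{lem:line}(i), translates $\Lambda$. So $G(q+Ke_i)-G(q)$ does not depend on $q$.

The next claim extends (\ref{eq:aligned}) to profiles that are not aligned.

\begin{claim}\label{cl:sweep}
Let $p\in U^n$, $q\in\Z^n$ and $s\in\Z$, and put $y=LG(q)+s$.
\begin{enumerate}
\item[(i)] If $H(p)\leq Lq+s\one$, then $\varphi(p)\in B(y,y-1)$.
\item[(ii)] If $H(p)\geq Lq+s\one$, then $\varphi(p)\in B(y,y+1)$.
\end{enumerate}
\end{claim}

\begin{proof}
We prove (i); the proof of (ii) is the same with upward passages. Suppose that $H(p)\leq Lq+s\one$ and $\varphi(p)\notin B(y,y-1)$. Each voter $i$ with $H(p_i)=Lq_i+s$ has top $w_s=\lambda(y)$. Let these voters, if there are any, make downward passages one after another. Each passage ends at the top $w_{s-1}=\lambda(y-1)$. By Lemma \ref{lem:barrier}, $\varphi$ remains outside $B(y,y-1)$, and hence outside the smaller set $B(y-1,y-2)$. The new profile thus satisfies our supposition with $s-1$ and $y-1$ in place of $s$ and $y$.

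Repeat this step. A voter who meets her upper bound continues to meet it, and the gap of every other voter shrinks by one each time. We therefore reach a profile $p'$ and an integer $s'$ with $H(p')=Lq+s'\one$ and $\varphi(p')\notin B(y',y'-1)$, where $y'=LG(q)+s'$. But $\varphi(p')=y'$ by (\ref{eq:aligned}), a contradiction.
\end{proof}

Let $q'\leq q$. Apply Claim \ref{cl:sweep}(i) with $s=0$ to a profile with heights $Lq'$. Since $B(y,y-1)\cap\Lambda$ is the set of integers up to $y$, we get $G(q')\leq G(q)$. So $G$ is a $K$-aggregator.

Finally, let $p\in U^n$ be arbitrary. Put $x=H(p)$, $y=F_G(x)$ and
\[
q^-=\left\lfloor\frac{x-y\one}{L}\right\rfloor,\qquad
q^+=\left\lceil\frac{x-y\one}{L}\right\rceil=\left\lfloor\frac{x-(y+1)\one}{L}\right\rfloor+\one.
\]
The definition of $y$ gives $G(q^-)\geq 0$ and $G(q^+)\leq 0$. As $q^-\leq q^+$, both values are zero. Since $Lq^-+y\one\leq x\leq Lq^++y\one$, Claim \ref{cl:sweep} with $s=y$ gives
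\[
\varphi(p)\in B(y,y-1)\cap B(y,y+1)=\{y\}.
\]
The outcome at $p$ is therefore $w_y$, and so $f=f_G$. This completes the proof of Theorem \ref{thm:class}. \qed

\subsection*{2. The Proofs of Theorem \ref{thm:power} and Theorem \ref{thm:dict}}

\begin{proof}[Proof of Theorem \ref{thm:power}]
We distinguish three cases. In the first two, $\kappa(\D)=\infty$, and we construct an scf in which all $n$ voters are influential.

Case 1: $\D$ is not connected. Let $\D_0$ be a component. Let $f$ select the top of the lowest-numbered voter whose report is in $\D_0$, and the top of voter 1 if there is no such voter. This scf is unanimous. An adjacent misreport never changes which voter is selected, so $f$ is locally strategy-proof. As $\D$ has at least two tops, there are $Q\in\D_0$ and $Q'\in\D\setminus\D_0$ with different tops. At $(Q',\ldots,Q')$, any voter changes the outcome by reporting $Q$.

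Case 2: $\D$ is connected but not CDN. Every cell has a neighbour, so there is a cell $C$, with top $a$, all of whose neighbours have the same top $b$. Let $f(P)=b$ if $P_1\in C$ and all other voters prefer $b$ to $a$. Let $f(P)=r_1(P_1)$ otherwise. This scf is unanimous. A voter other than 1 can only affect the choice between $a$ and $b$, and reporting truthfully favours the one she prefers. Voter 1 misses her top only when $P_1\in C$ and all others prefer $b$ to $a$, and then every adjacent report also yields $b$. So $f$ is locally strategy-proof. Voter 1 is influential when all others have top $a$. Any voter $j\neq 1$ is influential when $P_1\in C$ and the remaining voters have top $b$.

Case 3: $\D$ is CDN. If $\D$ has no winding, both parts follow from Theorem \ref{thm:class}(a). Otherwise let $K=\kappa(\D)$. By Theorem \ref{thm:class}(b), the scfs in question are the $f_G$. If $k_i=0$, then $G$ is both nondecreasing and periodic in $q_i$. It is then independent of $q_i$, and voter $i$ is not influential. If $k_i>0$, then by (\ref{eq:F}) we have $F_G(x+e_i)=F_G(x)+1$ for some $x$, and voter $i$ is influential. The possible weights are exactly the non-negative integer vectors with sum $K$, by (\ref{eq:mean}). This proves (a).

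If $f_G$ is anonymous, then $G$ is symmetric, because $f_G$ determines $G$. All weights are then equal, so $n$ divides $K$. Conversely, if $n$ divides $K$, then (\ref{eq:mean}) with $k_i=K/n$ gives an anonymous scf. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dict}]
A unanimous scf is dictatorial exactly when it has one influential voter. Since $n\geq 2$, we have $\min\{n,\kappa(\D)\}=1$ exactly when $\kappa(\D)=1$. Now apply Theorem \ref{thm:power}(a).
\end{proof}

\subsection*{3. The Proofs of Proposition \ref{prop:fold} and Theorem \ref{thm:range}}

\begin{proof}[Proof of Proposition \ref{prop:fold}]
Suppose that a folded graph is a cycle labelled by $K$ copies of a block of length $L$. Number its vertices consecutively by $\Z_{KL}$, let $w$ be the sequence of labels, and let $h(Q)$ be the vertex into which the cell of $Q$ was merged. Neighbouring vertices have different labels, and so do the two neighbours of any vertex. Hence $(w,h)$ is a $K$-fold winding.

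Conversely, let $(w,h)$ be a $K$-fold winding with period $L$. Every cell has a height, and the heights of neighbouring cells differ by one. Two neighbours of a vertex of height $j$ that have the same label also have the same height, because $w_{j-1}\neq w_{j+1}$. So heights remain well defined after each merger. In the folded graph, a vertex of height $j$ has exactly one neighbour of height $j+1$, exactly one of height $j-1$, and no others. The graph is connected, so it is a cycle along which the height rises by one at each step. Its length is $dKL$ for some $d\geq 1$, and its labels form $K$ copies of a block of length $dL$.

Finding the cells, testing CDN, performing fewer than $|\D|$ mergers and finding the least period of the labels all take polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
(a) Consider a $K$-fold winding with period $L$. For $k=0,\ldots,K-1$, choose $Q_k\in\D$ of height $kL$ that is adjacent to a preference of height $kL+1$. Each $Q_k$ ranks $w_0$ first and $w_1$ second. These preferences have the same top and different heights, so they are distinct and no two are adjacent. If $m=3$, only one preference begins with $w_0,w_1$. If $m\geq 4$, exchanging the last two ranks divides the $(m-2)!$ such preferences into adjacent pairs, and each pair contains at most one $Q_k$. The bound follows.

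For (b) and (c), call a domain on $A=\{0,\ldots,m-1\}$ a \textit{$K$-ring} if its cells can be listed as $C_j$, $j\in\Z_{Km}$, so that $C_j$ has top $j$ modulo $m$ and two cells contain adjacent preferences exactly when they are consecutive. A $K$-ring is minimally rich and CDN. By Proposition \ref{prop:fold}, its winding number is $K$.

\medskip
(b) Example \ref{ex:five} is a $2$-ring with $m=5$. Given a $2$-ring $\D$ on $m$ alternatives, we construct one on $m+1$. Put $a=m-1$ and $b=0$, and call the new alternative $z$. For a preference $Q$ on $A\cup\{z\}$, let $Q^-$ be its restriction to $A$. Let $\D^+$ consist of all $Q$ such that
\[
Q^-\in\D,\qquad \{r_1(Q),r_2(Q)\}\neq\{a,b\},\qquad\text{and}\qquad r_2(Q)\in\{a,b\}\text{ if }r_1(Q)=z.
\]
This domain is partitioned into the sets
\begin{align*}
C_j^+&=\{Q\in\D^+:r_1(Q)\neq z,\ Q^-\in C_j\}, && j\in\Z_{2m},\\
Z_j&=\{Q\in\D^+:r_1(Q)=z,\ Q^-\in C_j\cup C_{j+1}\}, && j\in\{m-1,2m-1\}.
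\end{align*}
Each $C_j^+$ is connected: one can raise $z$ to second place within $C_j^+$, and the members with $z$ second form a copy of $C_j$. Each $Z_j$ is a copy of the connected set $C_j\cup C_{j+1}$. Adjacent preferences have equal or adjacent restrictions, so two of these sets with the same top contain no adjacent preferences. They are therefore the cells of $\D^+$.

A swap at the top that involves $z$ leaves the restriction unchanged. Such swaps join $Z_j$ to $C_j^+$ and to $C_{j+1}^+$, and to no other cell. The other swaps at the top can only join $C_j^+$ to $C_{j+1}^+$. They are excluded when the two tops are $a$ and $b$, and otherwise they occur, with $z$ ranked last. Renaming $z$ as $m$, we see that $\D^+$ is a $2$-ring.

\medskip
(c) We use the Lov\'asz local lemma (Alon and Spencer, 2016, Corollary 5.1.2). It states that if each of finitely many events has probability at most $\varepsilon$ and is mutually independent of all but at most $d$ of the others, and if $e\,\varepsilon(d+1)\leq 1$, then with positive probability none of them occurs.

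Let $\xi_j$, $j\in\Z_{Km}$, be independent and uniform on $[0,1]$. Let $\theta_j$ be the ordering of $\{3,\ldots,m-2\}$ that ranks $l$ according to $\xi_{j+l}$. For each pair $j\neq j'$ with $j\equiv j'\pmod m$, consider the event that $\theta_j$ and $\theta_{j'}$ are equal or adjacent. These two orderings use disjoint sets of variables, so the event has probability $(m-4)/(m-4)!=1/(m-5)!$. Each $\theta_j$ shares a variable with fewer than $2m$ of the orderings, itself included, and each ordering appears in $K-1$ events. So we may take $d+1=4mK$. Since $4e<11$, the local lemma applies. Fix distinct values of the $\xi_j$ for which none of the events occurs.

Read alternatives modulo $m$. Let $C_j$ consist of the preferences that rank $j$ first, rank $j-1$ or $j+1$ second, and order the alternatives $j+2,\ldots,j+m-2$ according to $\xi_{j+2},\ldots,\xi_{j+m-2}$. Let $\D$ be the union of the $C_j$.

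Each $C_j$ is connected. Indeed, from any member one can raise the lower of $j-1$ and $j+1$ to third place, and the two preferences obtainable in this way are adjacent. Next, consider the preference that ranks $j$ first, $j+1$ second, and the rest according to $\xi_{j+2},\ldots,\xi_{j+m-1}$. It lies in $C_j$, and exchanging its first two alternatives gives a member of $C_{j+1}$.

It remains to exclude other adjacencies. Suppose that $Q\in C_j$ and $Q'\in C_{j'}$ are equal or adjacent, and restrict both to the alternatives $j+3,\ldots,j+m-2$. If their tops agree, then $j'\equiv j\pmod m$ and the restrictions are given by $\theta_j$ and $\theta_{j'}$. These are equal or adjacent, so $j'=j$. If their tops differ, we may assume by symmetry that $j'\equiv j+1\pmod m$. The restrictions are then given by $\theta_j$ and $\theta_{j'-1}$. These are equal, so $j'=j+1$. Hence $\D$ is a $K$-ring.
\end{proof}

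\end{document}
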